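# A Weyl Law for Purely Imaginary Scattering Poles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider scattering of differential forms by a smooth obstacle in $\mathbb R^d$, $d\ge3$ odd, with relative boundary conditions. This includes sound-soft obstacles, sound-hard obstacles and perfect conductors. Lax and Phillips showed in 1969 that, for a star-shaped obstacle, the number of purely imaginary poles of modulus at most $\sigma$ lies between two multiples of $\sigma^{d-1}$. We prove that for every strictly star-shaped obstacle this number is asymptotic to a multiple of $\sigma^{d-1}$. The constant depends on the form degree only through a binomial coefficient. For arbitrary obstacles we show that the eigenvalues of the scattering amplitude at imaginary frequency have a limiting distribution on the exponential scale.

## 1. Introduction and Setting

In odd dimensions the poles of the scattering matrix play the role of eigenvalues for an exterior domain. Those on the imaginary axis describe waves that decay without oscillating. Lax and Phillips [LP] proved that the number $N(\sigma)$ of such poles of modulus at most $\sigma$ satisfies
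$$\frac{(R_1/\gamma_0)^{d-1}}{(d-1)!}\le\liminf_{\sigma\to\infty}\frac{N(\sigma)}{\sigma^{d-1}}\le\limsup_{\sigma\to\infty}\frac{N(\sigma)}{\sigma^{d-1}}\le\frac{(R_2/\gamma_0)^{d-1}}{(d-1)!},\tag{1}$$
if the obstacle is star-shaped, contains a ball of radius $R_1$ and lies in a ball of radius $R_2$. Here $\gamma_0=0.66274\ldots$. The two bounds agree only for balls, and they leave open whether the limit exists.

Beale [Be] extended this theory to other boundary conditions and to Maxwell's equations, and Vasy [Va] treated negative potentials. The situation in even dimensions is different [CH]. Asymptotics for all the poles of a ball are in [St], and [Ch] reviews what is known for other obstacles. We know of no published asymptotic formula for $N(\sigma)$ except for balls.

The goal of this paper is to prove that the limit exists. The poles are counted by the eigenvalues of an operator with an exponentially large kernel, for which there is no symbol calculus. Limits of this kind are normally obtained from pluripotential theory [Za, BB], where one passes to higher frequency by taking powers of holomorphic functions. Solutions of the Helmholtz equation cannot be multiplied. Instead we show that the relevant spaces of functions are built from Gaussians, in a way that is governed by a complex of sheaves independent of the frequency.

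### 1.1. Precise setup and notations

Let $d\ge3$ be odd. An obstacle $\mathcal O\subset\mathbb R^d$ is the closure of a non-empty bounded open set with smooth boundary and connected exterior. It is *strictly star-shaped* if, after a translation, $x\cdot\mathbf n>0$ on $\partial\mathcal O$, where $\mathbf n$ is the outer normal. Every convex obstacle has this property.

Let $\mathbb S$ be the unit sphere and $\tau$ the pull-back by the antipodal map. Let $S_\lambda$ be the scattering matrix of the Laplacian on $p$-forms with relative boundary conditions, as constructed by Strohmaier and Waters [SW, Section 2]. It acts on $L^2(\mathbb S;\Lambda^p\mathbb C^d)$, commutes with $\theta\wedge$ and $\iota_\theta$, and satisfies $S_\lambda\tau S_{-\lambda}=\tau$.

For $0\le p\le d-1$ let $S^p_\lambda$ be its restriction to *transversal* sections, those with $\iota_\theta\Phi(\theta)=0$. It describes co-closed waves. The case $p=0$ is the Dirichlet problem, $p=d-1$ is the Neumann problem, and $p=1$, $d=3$ is Maxwell's system outside a perfect conductor.

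The multiplicity of the pole $-i\sigma$ is the order of vanishing of $\det S^p_\lambda$ at $i\sigma$ (compare [DZ, §4.4]). Let $N_p(\sigma)$ be the number of poles in $-i(0,\sigma]$, counted with multiplicity.

For a compact operator $A$, let $n(A,c)$ be the number of singular values above $e^{c\sigma}$. If the eigenvalues of $A$ are real, let $n^\pm(A,c)$ be the number of eigenvalues of $\pm A$ above $e^{c\sigma}$. Finally, $B_\sigma$ is the operator on $L^2(\mathcal O)$ with kernel $\int_{\mathbb S}e^{\sigma\theta\cdot(x-y)}d\theta$.

### 1.2. Statement of the main theorems

**Theorem 1.1.** *Let $\mathcal O$ be strictly star-shaped. There is a constant $\kappa(\mathcal O)>0$ such that, for all $0\le p\le d-1$,*
$$N_p(\sigma)=\binom{d-1}{p}\kappa(\mathcal O)\,\sigma^{d-1}+o(\sigma^{d-1}),\qquad\sigma\to\infty.$$
*The functional $\kappa$ is monotone under inclusion and homogeneous of degree $d-1$.*

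In $\mathbb R^3$ the Dirichlet and Neumann poles therefore have the same density, and the electromagnetic poles have twice that density. The second theorem needs no assumption on the shape.

**Theorem 1.2.** *For every obstacle there is a non-increasing function $\nu:\mathbb R\to[0,\infty)$ such that, at each point of continuity $c$,*
$$\lim_{\sigma\to\infty}\frac{n(B_\sigma,c)}{\sigma^{d-1}}=\nu(c),\qquad\lim_{\sigma\to\infty}\frac{n^\pm(S^p_{i\sigma}-1,c)}{\sigma^{d-1}}=\frac12\binom{d-1}{p}\nu(c).$$
*If $\mathcal O$ is strictly star-shaped, then $\nu$ is continuous at $0$ and $\kappa(\mathcal O)=\nu(0)/2$.*

The proof gives no remainder estimate and no closed formula for $\kappa$. It says nothing about poles off the imaginary axis.

### 1.3. Plan of the paper

Section 2 reduces the problem to an eigenvalue count, following the monotonicity method of [LP]. Section 3 contains the main new result, the filtration by Gaussians. Section 4 deduces that certain extremal problems have a limiting exponent. Sections 5 and 6 turn this into asymptotics for singular values. Section 7 completes the proofs.

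Several tools are borrowed. Encoding exponential weights by sheaves goes back to Tamarkin [Ta] and D'Agnolo–Kashiwara [DK], and the coefficients are of the Novikov type used in [Ku]. The truncation in Section 4 is the usual construction of a t-structure from generators [AJS]. Lemma 3.3 is a quantitative form of Joseph's proof of Bernstein's inequality [Co]. Counting through Bergman densities follows [Bm].

## 2. Stationary scattering theory on the imaginary axis

For $w\in L^2(\mathbb S;\mathbb C^m)$ put
$$u_w(x)=\int_{\mathbb S}e^{\sigma\theta\cdot x}w(\theta)\,d\theta,\qquad Tw=u_w|_{\mathcal O}\in L^2(\mathcal O).$$
In the scalar case $B_\sigma=T\tau T^*$.

Let $q(v)=\|\mathrm dv\|^2+\sigma^2\|v\|^2$ for $p$-forms on $\mathbb R^d$. Define $K_\sigma=K_\sigma(\mathcal O)\ge0$ on transversal sections by
$$\langle K_\sigma\Phi,\Phi\rangle=\frac{\sigma^{d-2}}{2(2\pi)^{d-1}}\min\{q(v):v=u_\Phi\text{ on }\mathcal O\}.$$
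This operator is monotone in $\mathcal O$, and $K_\sigma(\mathcal O)=K_1(\sigma\mathcal O)$. Cutting off $u_\Phi$ shows that $\|K_\sigma\|=O(\sigma^{d-2})$ as $\sigma\to0$.

**Lemma 2.1.** *We have $S^p_{i\sigma}=1+\epsilon_d\tau K_\sigma$, where $\epsilon_d=(-1)^{(d+1)/2}$.*

*Proof.* The generalised eigenform of [SW] at $\lambda=i\sigma$ is $(i\sigma/2\pi)^{(d-1)/2}(u_\Phi-v_\Phi)$. Here $v_\Phi$ is a square integrable co-closed solution in the exterior with the same tangential trace as $u_\Phi$. Extended by $u_\Phi$ to $\mathcal O$, it is the minimiser above.

The current $J=(\mathrm d^*\mathrm d+\sigma^2)v_\Phi$ is supported on $\partial\mathcal O$, and $\langle J,u_\Psi\rangle=q(v_\Phi,v_\Psi)$. Moreover $(\Delta+\sigma^2)v_\Phi=J+\sigma^{-2}\mathrm{dd}^*J$ and $\mathrm d^*u_\Psi=0$. The asymptotics of the free resolvent kernel give
$$v_\Phi(r\theta)\sim(2\pi/\sigma r)^{(d-1)/2}e^{-\sigma r}(K_\sigma\Phi)(\theta).$$
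The outgoing part of the eigenform is asymptotic to $e^{-i\pi(d-1)/4}r^{-(d-1)/2}e^{-\sigma r}\tau(S^p_{i\sigma}-1)\Phi$. Comparison gives the formula. ∎

The non-zero eigenvalues of $S^p_{i\sigma}-1$ are thus those of $\epsilon_dK_\sigma^{1/2}\tau K_\sigma^{1/2}$. By the min-max principle their moduli increase with $K_\sigma$, separately for each sign.

**Lemma 2.2.** *If $\mathcal O'$ contains the $\rho$-neighbourhood $\mathcal O_\rho$ of $\mathcal O$ and $0<a<1$, then*
$$K_\sigma(\mathcal O')\ge(1-a^2)e^{2a\rho\sigma}K_\sigma(\mathcal O).$$
*If $\mathcal O$ is strictly star-shaped, then $N_p(\sigma)$ is the number of eigenvalues of $S^p_{i\sigma}-1$ in $(-\infty,-1]$.*

*Proof.* By scaling take $\sigma=1$. Let $v$ be the minimiser for $\mathcal O'$ and $\chi=\exp(-a\min(\operatorname{dist}(x,\mathcal O),\rho))$. The form $(\chi^2-e^{-2a\rho})v$ is supported in $\mathcal O'$, where $v=u_\Phi$ solves the equation. Hence
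$$q(\chi v)=\operatorname{Re}q(v,\chi^2v)+\|\mathrm d\chi\wedge v\|^2=e^{-2a\rho}q(v)+\|\mathrm d\chi\wedge v\|^2.$$
The last term is at most $a^2q(\chi v)$, which proves the inequality.

The last term is also at most $a^2\|u_\Phi\|^2_{L^2(\mathcal O_\rho\setminus\mathcal O)}\le C_\Phi a^2\rho$. If $\mathcal O$ is strictly star-shaped, then $(1+s)\mathcal O\supset\mathcal O_{c_1s}$ for some $c_1>0$. Taking $a$ small gives two facts:

- If $\sigma'>\sigma$, then $K_{\sigma'}\ge(1+c)K_\sigma$ for some $c>0$.
- $\langle\partial_\sigma K_\sigma\Phi,\Phi\rangle>0$ for $\Phi\ne0$.

By the first, each negative eigenvalue decreases strictly and continuously from $0$, so it passes $-1$ at most once. By the second, the analytic self-adjoint Fredholm family $\epsilon_d\tau+K_\sigma$ has positive derivative on its kernel. The order of each zero of $\det S^p_{i\sigma}$ therefore equals the dimension of the kernel. ∎

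**Lemma 2.3.** *For all $\delta,M>0$ there is $\rho>0$ such that, for large $\sigma$,*
$$\sup\{|u_w(z)|:z\in\mathbb C^d,\ \operatorname{dist}(z,\mathcal O)\le\rho\}\le e^{\delta\sigma}\|Tw\|+e^{-M\sigma}\|w\|.$$

*Proof.* On a fixed complex ball, $u_w$ is within $e^{-(M+1+\delta)\sigma}\|w\|$ of its Taylor polynomial $f$ of degree $m=\lceil C_M\sigma\rceil$. Every point of $\mathcal O$ lies in a cube of fixed size contained in $\mathcal O$. Expansion in Legendre polynomials gives $|f(z)|\le Cm^{C}e^{Cm\sqrt\rho}\|f\|_{L^2(\text{cube})}$ within distance $\rho$ of that cube. Now take $\rho$ small. ∎

We write $A\preceq A'$ if, for all $\delta,M>0$ and large $\sigma$,
$$\|Aw\|\le e^{\delta\sigma}\|A'w\|+e^{-M\sigma}\|w\|.\tag{2}$$
An inequality (2) gives $A=LA'+E$ with $\|L\|\le2e^{\delta\sigma}$ and $\|E\|\le2e^{-M\sigma}$. Suppose $A\preceq A'$ and $\|A'\|\le e^{C\sigma}$. Then, for $c'<c$ and large $\sigma$,
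$$n^\pm(A\tau A^*,c)\le n^\pm(A'\tau A'^*,c').\tag{3}$$

Lemma 2.3 and Cauchy's estimates show that $Ta\preceq T$ for every matrix polynomial $a(\theta)$. They also show that $T\preceq K_\sigma^{1/2}\preceq T$ on transversal sections.

Truncating $e^{\sigma\theta\cdot x}$ in spherical harmonics shows that all these counting functions are $O(\sigma^{d-1})$, locally uniformly in $c$, and vanish for large $c$.

## 3. Lattices of holomorphic functions and Gaussians

### 3.1. Notation

Fix a sequence $h_m\to0$ and a non-principal ultrafilter on $\mathbb N$. We work in the ultrapower [Go]. *Internal* objects are classes of sequences of objects, $h$ is the class of $(h_m)$, and $t=e^{-1/h}$. Constants are standard unless stated otherwise. We use *saturation*: an internal set that is covered by countably many internal sets is covered by finitely many of them.

The *rate* of an internal number $z$ is $\lim h\log|z|$. The numbers of rate $\le0$ form a ring $\mathcal V$, in which $h$ is a unit.

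Let $X\subset\mathbb C^n$ be a closed ball and $X_\varepsilon$ its $\varepsilon$-neighbourhood. Let $\mathcal H^\flat$ be the sheaf on $X$ of germs of internal holomorphic functions whose supremum on some standard neighbourhood has rate $\le0$. Let $\mathcal H$ be the subsheaf defined by rate $<0$. Write $H^\flat$ and $H$ for the global sections, and put
$$\mathcal K=\bigcup_Ct^{-C}H,\qquad\mathcal D=H^\flat\langle\partial_1,\dots,\partial_n\rangle.$$
The letter $Q$ always denotes a holomorphic polynomial of degree at most two.

For $a=(y,\eta)\in\mathbb C^{2n}$ let $W(a)u(x)=e^{\eta\cdot(x+y/2)/h}u(x+y)$. Then
$$W(a)W(a')=e^{\Omega(a,a')/2h}W(a+a'),\qquad\Omega(a,a')=\eta'\cdot y-\eta\cdot y'.$$
Put $\beta=\frac12\operatorname{Re}\Omega$.

A *lattice* is a $\mathcal D$-submodule $L\subset\mathcal K^r$ that contains some $N_0=t^CH^r$ and has the following property.

**(L)** For each $u\in L$ there is $\varepsilon>0$ such that $t^{-\varepsilon}\int W(a)u\,d\mu(a)\in L$ for every internal complex measure $\mu$ of mass at most one on $\{|a|\le\varepsilon\}$.

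A submodule of $L$ is *good* if it is the last term of a finite chain
$$N_j=N_{j-1}+Hv_j,\qquad v_j\in L,\qquad(h\partial-\partial Q_j)v_j\in N_{j-1}^n,$$
with standard $Q_j$. Thus $v_j$ is a Gaussian modulo $N_{j-1}$. The sum of two good submodules is good.

An internal set is *negligible* if it lies in a good submodule. A good submodule is a countable increasing union of internal closed absolutely convex sets. By saturation, it contains the closed absolutely convex hull of each of its internal subsets.

### 3.2. Three lemmas

**Lemma 3.1.** *Good submodules satisfy (L), uniformly on internal subsets. Each quotient $N_j/N_{j-1}$ is isomorphic to $He^{Q_j/h}/L_j$ for a lattice $L_j$.*

*Proof.* We use induction on $j$. Write $N=N_{j-1}$, $v=v_j$, $Q=Q_j$ and $f=(h\partial-\partial Q)v$. For small $y$, property (L) for $N$ gives
$$\Delta_yv:=e^{(Q(x)-Q(x+y))/h}v(x+y)-v(x)=\frac1h\int_0^1e^{(Q(x)-Q(x+sy))/h}\,y\cdot f(x+sy)\,ds\in N.\tag{4}$$
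The map $\pi(g)=ge^{-Q/h}v$ on $He^{Q/h}$ is $\mathcal D$-linear modulo $N$, and
$$W(a)\pi(g)=\pi(W(a)g)+e^{-Q/h}(W(a)g)\,\Delta_yv.$$
The last term lies in $t^\varepsilon N$ for small $\varepsilon$ and $|a|\le\varepsilon$. This proves (L) both for $N_j$ and for $L_j=\pi^{-1}(N)$. Uniformity follows by saturation. ∎

**Lemma 3.2.** *Let $\mathcal S\subset L$ be internal, let $Q$ be standard, and suppose that $(h\partial-\partial Q)\mathcal S$ is negligible. Then $t^\kappa\mathcal S$ is negligible for every $\kappa>0$.*

*Proof.* Let $N$ be good and contain the components of $(h\partial-\partial Q)\mathcal S$. By saturation and (4), there is $\varepsilon>0$ such that $\mathcal S$ is bounded by $t^{-C}$ on $X_{2\varepsilon}$, and $\Delta_yv\in N$ for $v\in\mathcal S$, $|y|\le\varepsilon$.

Fix a small $\vartheta>0$ and take $v_0,\dots,v_m\in\mathcal S$. If the standard integer $m$ is large, there are polynomials $f_i$ of degree at most $\vartheta/h$ such that $\sum f_ie^{-Q/h}v_i$ vanishes to order $C_1/h$ at the centre of $X$. Normalise them so that $\max_i\sup_X|f_i|=1$, the maximum being attained at $x_0$.

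For $C_1$ large, Schwarz's lemma and translation by $y$ give $\sum f_i(x+y)(v_i+\Delta_yv_i)\in N_0$. Hence
$$\sum f_i(x+y)v_i(x)\in t^{-C\vartheta}N,\qquad|y|\le\varepsilon.$$
The left side is a polynomial in $y$ of degree at most $\vartheta/h$. Extract its coefficients by Cauchy's formula and substitute $y=x_0-x$. This gives $\sum f_i(x_0)v_i\in t^{-C'\vartheta}N$, with $C'$ independent of $\vartheta$. Choose $\vartheta$ so that $C'\vartheta<\kappa$.

By saturation there is an internal seminorm, with unit ball in $t^{-\kappa}N$, such that any $m+1$ elements of $\mathcal S$ have a combination in this ball whose largest coefficient has modulus one. Let $V_k$ be the supremum of $|\det(\xi_i(v_j))_{i,j\le k}|$ over $v_j\in\mathcal S$ and functionals $\xi_i$ of norm at most one. Then $V_{m+1}\le(m+1)V_m$.

We may assume $V_m>0$, decreasing $m$ otherwise. Choose $v_1,\dots,v_m$ attaining $V_m/2$. By Cramer's rule, every $v\in\mathcal S$ is within $2(m+1)$ of a combination of the $v_j$ with coefficients bounded by $2$. Thus $t^\kappa\mathcal S\subset N+\sum Hv_j$, which is good. ∎

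**Lemma 3.3.** *Let $k\ge1$ be an integer. Let $Z_m$ be the set of points $\sqrt{2\pi h/k}\,(y,i\eta)$, where $y,\eta\in\mathbb Z^n$ have entries of modulus at most $m$. For any function $G$ with $G(0)=1$, the matrix*
$$\big(e^{\Omega(a,b)/2h}G(a+b)\big)_{a,b\in Z_{2k}}$$
*has at least $k^n$ singular values $\ge(2k)^{-C}$, where $C$ depends only on $n$.*

*Proof.* Define a linear functional by $\ell(W(a))=G(a)$. The entries of the matrix are $\ell(W(a)W(b))$, and $\Omega$ is purely imaginary on $Z_m$.

Suppose the matrix is within $\varkappa$ of a matrix of rank less than $k^n$. Among the rows of the latter indexed by $Z_k$, choose a basis $(a_i)$ of maximal volume. Choose columns $(b_j)$ in the same way. All rows and columns indexed by $Z_k$ are then combinations of these with coefficients of modulus at most one.

Let $Z^+$ consist of the $k^{2n}$ points with integer entries in $\{0,\dots,k-1\}$. There is $A=\sum_{c\in Z^+}A_cW(c)$, with $\max|A_c|=A_{c_0}=1$, such that $\ell(W(a_i)AW(b_j))=0$ for all $i,j$. Expanding first in rows and then in columns gives $|\ell(W(a)AW(b))|\le(2k)^C\varkappa$ for all $a,b\in Z_k$. On the other hand, finite Fourier inversion gives
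$$1=k^{-2n}\sum_{c\in Z^+}e^{-\Omega(c,c_0)/h}\,W(-c_0)W(c)AW(-c).$$
Applying $\ell$ yields $\varkappa\ge(2k)^{-C}$. ∎

### 3.3. The filtration theorem

**Theorem 3.4.** *Every lattice is the union of its good submodules.*

*Proof.* Take an element of $L$, and let $u$ be $t^{-\varepsilon}$ times this element, with $\varepsilon$ as in (L). Decreasing the radius, we may assume that $u$ is holomorphic and of finite rate on $X_{10\varepsilon}$. For standard $|a|<\varepsilon$ define
$$\Phi(a)=\inf\big\{c:\ \{t^cW(a')u:|a'-a|<\delta\}\text{ is negligible for some }\delta>0\big\}.$$
This function is upper semicontinuous and bounded above. It suffices to prove $\Phi(0)\le0$. Suppose that $\Phi(0)>0$.

*Step 1: regularisation.* For a large constant $\gamma$ put
$$\Psi(a)=\max_{|p|\le\varepsilon/2}\big(\Phi(p)+\beta(p,a)-\gamma|p-a|^2\big).$$
Then $\Psi+\gamma|a|^2$ is convex. For $a$ in a small ball $A$ about $0$, every maximiser $p$ satisfies $|p|<\varepsilon/8$ and $\Phi(p)>0$. Maximality gives
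$$\Phi(p+e)\le\Phi(p)+\beta(a,e)+2\gamma\langle p-a,e\rangle+\gamma|e|^2,\qquad|p+e|\le\varepsilon/2.\tag{5}$$
At points of differentiability define the real covector $\zeta(a)=d\Psi(a)+\beta(a,\cdot)$. There $d\Psi(a)=\beta(p,\cdot)+2\gamma\langle p-a,\cdot\rangle$.

*Step 2: the image of $\zeta$ has finite $2n$-dimensional Hausdorff measure.* Fix $\gamma'\ge2\gamma+2$ so large that the solution $b$ of
$$2\gamma'\langle b,\cdot\rangle+\beta(b,\cdot)=\zeta(a)$$
always satisfies $|b|<\varepsilon/16$. Take points $a_1,\dots,a_I$, with corresponding $p_i$ and $b_i$, and suppose the $b_i$ are $2C_0\delta$-separated. We show that $I\le C\delta^{-2n}$ for small $\delta$, with $C_0$ and $C$ independent of $\delta$.

Let $m_i(e)$ be the right side of (5) for $a_i$. By compactness there is a negligible closed absolutely convex set $D\subset H^\infty(X_\varepsilon)^r$ that contains a ball of radius $t^C$ and all the vectors $t^{m_i(e)+\delta^2}W(p_i+e)u$.

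By the definition of $\Phi$, there are $p_i'$ infinitely close to $p_i$ with $t^{\Phi(p_i)-\delta^2}W(p_i')u\notin D$. The Hahn–Banach theorem gives internal functionals $\xi_i$, bounded by one on $D$, with $|\xi_i(W(p_i')u)|\ge t^{\delta^2-\Phi(p_i)}$. Put
$$g_i(b)=\xi_i\big(W(p_i'-b_i)W(b)u\big),\qquad|b|\le\varepsilon/4.$$
Let $\lambda_i$ be complex linear with real part $2\gamma'\langle b_i,\cdot\rangle$, and let $G(e)=g_i(b_i+e)e^{-\lambda_i(e)/h}/g_i(b_i)$. The choice of $b_i$ cancels the linear terms in (5), so that
$$G(0)=1,\qquad|G(e)|\le t^{-\gamma|e|^2-3\delta^2}.$$

Apply Lemma 3.3 with $k=\lfloor\delta^2/h\rfloor$, so that $Z_{2k}\subset\{|c|\le C\delta\}$. The functions $G_c(e)=e^{\Omega(c,e)/2h}G(e+c)$, $c\in Z_{2k}$, satisfy
$$|G_c(e)|\,t^{\gamma'|e|^2}\le t^{|e|^2-C\delta^2}.$$
By the lemma there is a $k^n$-dimensional space of coefficient vectors whose unit vectors give combinations of size at least $h^C$ somewhere in $\{|e|\le C\delta\}$.

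Multiply these combinations by $e^{\lambda_i(e)/h}$ and substitute $e=b-b_i$. We obtain a $k^n$-dimensional space $V_i$ of functions of $b$, which we equip with the norm $\sup_{|b|\le\varepsilon/8}|f(b)|t^{\gamma'|b|^2}$. Its unit vectors have two properties.

- They are $O(t^{\delta^2})$, in the weighted sense, outside $\{|b-b_i|<C_0\delta\}$, if $C_0$ is large.
- They have the form $b\mapsto\xi(W(b)u)$, where $\xi$ has norm at most $t^{-C}$ on $H^\infty(X_{3\varepsilon})^r$ and can be chosen to depend linearly on the vector. Indeed, $G_c$ corresponds to a multiple of $\xi_i\circ W(p_i'-b_i)W(c)$.

By the first property the sum of the $V_i$ is direct, and $\|\sum f_i\|\ge\frac12\max\|f_i\|$. Now replace $W(b)u$ by its Taylor polynomial in $x$ of degree $C/h$. By the second property, this changes each unit vector by at most $t$. It therefore maps $\bigoplus V_i$ injectively into a space of dimension $O(h^{-n})$. Hence $Ik^n\le Ch^{-n}$, as claimed.

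*Step 3: a concave Lagrangian plane.* By Alexandrov's theorem, $\Psi$ is twice differentiable almost everywhere. Up to a null set, $A$ is a countable union of sets on which $\zeta$ is Lipschitz. Step 2 and the coarea formula [EG] show that $d\zeta$ has rank at most $2n$ almost everywhere.

Fix such a point $a$, with Hessian $\mathsf h$ and maximiser $p$. The kernel
$$\mathcal N=\{b:\mathsf h(b,\cdot)=-\beta(b,\cdot)\}$$
has real dimension at least $2n$. Since $\mathsf h$ is symmetric and $\beta$ is antisymmetric, both vanish on $\mathcal N$. So $\mathcal N$ is Lagrangian for $\beta$, and $\Omega|_{\mathcal N}$ is purely imaginary with radical $\mathcal N\cap i\mathcal N$.

Take a complex basis of this radical, together with a basis of a Lagrangian subspace of a complement in $\mathcal N$. This gives $\mathbb C$-independent vectors $e_1,\dots,e_n\in\mathcal N$ with $\Omega(e_j,e_k)=0$. Complete them to a complex symplectic basis with $\Omega(e_j,e_k^*)=\delta_{jk}$.

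The vectors $f_j=e_j+\vartheta e_j^*$ span a complex Lagrangian. For real $c_j$ and $c=\sum c_jf_j$ we have
$$\mathsf h(c,c)=-(\vartheta+O(\vartheta^2))\sum c_j^2.$$
Fix a small $\vartheta>0$. After a small symplectic perturbation, the $y$-components of the $f_j$ form a basis of $\mathbb C^n$, and $\mathsf h$ is still negative definite on the real span of the $f_j$.

*Step 4: decomposition into Gaussians.* Using $p+c$ as a competitor for $\Psi(a+c)$ gives
$$\Phi(p+c)+\beta(c,p)\le\Phi(p)+\lambda(c)+\tfrac12\mathsf h(c,c)+o(|c|^2)$$
for real $c_j$, with $\lambda$ real linear. Extend $\lambda$ complex linearly in the $c_j$.

Choose $\rho$ small and then $\kappa>0$ small. On the boundary of the cube $[-\rho,\rho]^n$ we then have $\Phi(p+c)+\beta(c,p)-\lambda(c)<\Phi(p)-4\kappa$. On the whole cube we have $|\beta(c,p)-\lambda(c)|+4\kappa<\Phi(p)$. For internal $p'$ with $|p'-p|<\delta$, set
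$$F(c)=t^{\Phi(p)-3\kappa}e^{-\lambda(c)/h}W(c)W(p')u.$$
If $\delta$ is small, the values of $F$ within $n\delta$ of the boundary of the cube form a negligible set. By (L), integrals of $F$ over the complex $n\delta$-neighbourhood of the cube lie in $L$.

Express $F(0)$ by Cauchy's formula over the product of the boundaries of the rectangles $[-\rho,\rho]+i[-\delta,\delta]$. All parts involving a vertical side are negligible. On the side $\operatorname{Im}c_j=\pm\delta$ we have
$$\frac1{c_j}=\mp\frac ih\int_0^Ze^{\pm iz_jc_j/h}\,dz_j+O(t^{\delta Z}).$$
For large $Z$, the error terms contribute elements of $N_0$. Modulo a negligible set, $h^nF(0)$ is therefore a finite sum of integrals, over bounded sets of real $z$, of the vectors
$$v_z=\int e^{iz\cdot c/h}F(c)\,dc\in L.$$
Each of these integrals is over a shifted cube on which $|e^{iz\cdot c/h}|\le1$.

Write $f_j=(y_j,\eta_j)$. Applying $hy_j\cdot\partial+\eta_j\cdot x-\lambda(f_j)+iz_j$ to the integrand has the same effect as applying $h\partial_{c_j}$. So this operator maps $v_z$ to boundary terms, which are negligible. Since the $y_j$ are a basis and the $f_j$ are isotropic, the vectors $(h\partial-\partial Q_z)v_z$ form a negligible set, for polynomials $Q_z$ depending affinely on $z$.

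Cover the range of $z$ by finitely many small cubes with standard centres $z_0$. On each cube apply Lemma 3.2 to the family $t^{\kappa/2}e^{(Q_{z_0}-Q_z)/h}v_z$. It follows that the vectors $t^{2\kappa}v_z$ form a negligible set, and hence so do the vectors $t^{2\kappa}F(0)$ as $p'$ varies. This means $\Phi(p)\le\Phi(p)-\kappa$, a contradiction. ∎

## 4. Sheaves and extremal exponents

Fix the following data:

- a closed oriented real $n$-dimensional submanifold $\Gamma\subset\mathbb C^n$;
- a bounded pseudoconvex open set $U\supset\Gamma$ whose closure lies in the interior of $X$;
- continuous real functions $\varphi_1,\dots,\varphi_r$ on $\mathbb C^n$;
- finitely many real affine functions $\psi_l$.

Let $A^2(U,\psi)$ be the space of holomorphic functions with norm $\|e^{-\psi/h}G\|_{L^2(U)}$. Let $\|F\|_U$ be the norm of the functional
$$(G_l)\mapsto\int_\Gamma F\sum_lG_l\,d\xi\qquad\text{on }\bigoplus_lA^2(U,\psi_l).$$
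This norm decreases as $U$ grows.

Let $L$ be the set of $F\in\mathcal K^r$ with two properties. First, each $|F_j|e^{-\varphi_j/h}$ has supremum of negative rate on a neighbourhood of $X$. Second, $\|\sum F_j\|_{U'}$ has negative rate for some open $U'$ with $\Gamma\subset U'\Subset U$.

Small translations can be transferred to $G_l$ by Stokes' theorem, at the price of enlarging $U'$. Hence $L$ is a lattice.

**Theorem 4.1.** *For $x_0\in X$, the supremum of the rate of $F_r(x_0)$ over $F\in L$ depends neither on the sequence $(h_m)$ nor on the ultrafilter.*

*Proof.* Let $\mathcal R=\mathbb C[t^q:q\in\mathbb Q_{\ge0}]$, with $t$ an indeterminate. This is a Bézout domain, so torsion-free $\mathcal R$-modules are flat. It maps to $\mathcal V$ by $t\mapsto e^{-1/h}$.

Let $\mathcal L_\infty$ be the constant sheaf $\mathcal R[t^{-1}]$ on $X$. For continuous $\varphi$, let $\mathcal L_\varphi$ be the subsheaf whose stalk at $x$ is spanned by the $t^q$ with $q>-\varphi(x)$. Then $\mathcal L_\varphi\otimes\mathcal L_{\varphi'}=\mathcal L_{\varphi+\varphi'}$. These sheaves do not involve the ultrafilter.

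For a bounded below complex $G$ of sheaves of $\mathcal R$-modules put
$$\mathbb D(G)=R\Gamma(X,\mathcal H\otimes_{\mathcal R}G),$$
an object of the derived category of $\mathcal D$-modules. Since $X$ is compact of dimension $2n$, the functor $R\Gamma$ commutes with filtered colimits and has cohomological dimension $2n$ [KS].

*Step 1: two computations.* We use Hörmander's theorem [Hö]: on a bounded pseudoconvex domain with a plurisubharmonic weight, $\bar\partial$ can be solved in weighted $L^2$, with a constant depending only on the diameter.

The sheaf $\mathcal H\otimes\mathcal L_\varphi$ consists of holomorphic germs with $|f|e^{-\varphi/h}$ of negative rate. It has a soft resolution by the internal $(0,q)$-forms $\alpha$ for which $e^{-\varphi/h}\alpha$ and $e^{-\varphi/h}\bar\partial\alpha$ have local $L^2$ norms of negative rate. It follows that $\mathbb D(\mathcal L_{\operatorname{Re}Q})$ is concentrated in degree zero.

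The module $H^\flat e^{Q/h}$ has the Koszul resolution associated with the operators $\partial_i-\partial_iQ/h$. By the Poincaré lemma, the Koszul complex of these operators on $\mathcal H$ resolves $\mathcal L_{-\operatorname{Re}Q}\otimes\mathcal V$, through $c\mapsto ce^{Q/h}$. Therefore
$$\operatorname{Ext}^j_{\mathcal D}(H^\flat e^{Q/h},\mathbb D(G))=H^j(X,\mathcal L_{-\operatorname{Re}Q}\otimes G)\otimes_{\mathcal R}\mathcal V.\tag{6}$$

*Step 2: a complex that represents $L$.* Hörmander's theorem has the following dual form. Let $U'\Subset U$ be pseudoconvex, and let $\alpha$ be a $\bar\partial$-closed $(0,q)$-form with compact support in $U'$. If $q=n$, assume that $\alpha$ annihilates $A^2(U',\psi_l)$. Then $\alpha=\bar\partial\alpha'$ on $\mathbb C^n$, where $\alpha'$ is supported in $\overline{U'}$ and
$$\|e^{\psi_l/h}\alpha'\|\le C\|e^{\psi_l/h}\alpha\|.$$
Indeed, the functional $\bar\partial f\mapsto\int\alpha\wedge f$, for $(n,n-q)$-forms $f$ on $U'$, is well defined and bounded, and $\pm\alpha'$ represents it.

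Let $\jmath_!$ denote restriction to $U$ followed by extension by zero. The dual theorem shows that $\mathbb D(\jmath_!\mathcal L_{-\psi_l}[n])$ and $\mathbb D(\jmath_!\mathcal L_\infty[n])$ are concentrated in degree zero, and that the first injects into the second.

Let $\varpi$ be a closed $n$-form, compactly supported near $\Gamma$, that is Poincaré dual to $\Gamma$. Its class defines a morphism $\mathcal L_\infty\to\jmath_!\mathcal L_\infty[n]$. Under $\mathbb D$ this sends $F$ to the class of $F\varpi^{0,n}$, which acts on holomorphic functions by $G\mapsto\int_\Gamma FG\,d\xi$.

By the Riesz representation theorem and the dual theorem, this class lies in $\mathbb D(\jmath_!\mathcal L_{-\psi_l}[n])$ exactly when the functional has norm of negative rate on some $A^2(U',\psi_l)$. Let $E$ be the fibre of the composition
$$\bigoplus_j\mathcal L_{\varphi_j}\xrightarrow{\ \Sigma\ }\mathcal L_\infty\longrightarrow\bigoplus_l\jmath_!(\mathcal L_\infty/\mathcal L_{-\psi_l})[n].$$
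Then $\mathbb D(E)$ lies in degrees $\ge0$, and $H^0\mathbb D(E)=L$.

*Step 3: a truncation independent of the ultrafilter.* A class $\alpha\in H^j(X,\mathcal L_{-\operatorname{Re}Q}\otimes G)$ defines a morphism $\mathcal L_{\operatorname{Re}Q}[-j]\to G$. In the cone of this morphism, $t^q\alpha$ vanishes for all $q>0$. Every class has the form $t^q\alpha$, because $\mathcal L_\varphi=\bigcup_{q>0}t^q\mathcal L_\varphi$.

Starting from $E$, alternate two operations:

1. Truncate to degrees $\ge-2n$.
2. Take the cone of the sum of these morphisms over all $Q$, all $j\le0$ and all classes.

The homotopy colimit $G$ lies in degrees $\ge-2n$ and satisfies
$$H^j(X,\mathcal L_{-\operatorname{Re}Q}\otimes G)=0\qquad\text{for all }Q\text{ and }j\le0.\tag{7}$$
Complete $E\to G$ to a triangle $Y\to E\to G$. The complex $Y$ is a colimit of iterated extensions of sums of $\mathcal L_{\operatorname{Re}Q}[k]$, $k\ge0$, and of complexes in degrees $<-2n$. So $\mathbb D(Y)$ lies in degrees $\le0$, for every ultrafilter.

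*Step 4: for every lattice $L'$ and every $j\le0$, $\operatorname{Ext}^j_{\mathcal D}(L',\mathbb D(G))=0$.* This is clear for $j<-2n$, and we argue by induction on $j$.

Vanishing in all degrees $\le j$ is preserved by extensions. It is also preserved by directed unions, since $R\operatorname{Hom}$ turns these into homotopy limits. By (6) and (7) it holds for $H^\flat e^{Q/h}$, and hence for $He^{Q/h}=\bigcup_{q>0}t^qH^\flat e^{Q/h}$.

If $L''\subset He^{Q/h}$ is a lattice, we have exact sequences
$$\operatorname{Ext}^{i-1}(L'',\mathbb D(G))\to\operatorname{Ext}^i(He^{Q/h}/L'',\mathbb D(G))\to\operatorname{Ext}^i(He^{Q/h},\mathbb D(G)).$$
The induction hypothesis makes the middle term vanish for $i\le j$. Lemma 3.1 gives the same vanishing for good submodules of $L'$, and Theorem 3.4 gives it for $L'$.

In particular the composition $L\to\mathbb D(E)\to\mathbb D(G)$ is zero. So $H^0\mathbb D(Y)\to L$ is onto.

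*Step 5: evaluation.* Evaluation at $x_0$ maps $\mathcal H$ onto the skyscraper sheaf with stalk $\mathcal V_{<0}$, the numbers of negative rate. Its kernel $\mathcal I$ has a finite left resolution by sums of copies of $\mathcal H$, namely the Koszul complex of $x-x_0$. Hence $R\Gamma(X,\mathcal I\otimes Y)$ lies in degrees $\le0$, and
$$H^0\mathbb D(Y)\to H^0(Y_{x_0})\otimes\mathcal V_{<0}$$
is onto.

Let $\mathcal J\subset\mathcal R[t^{-1}]$ be the image of $H^0(Y_{x_0})$ in the stalk of $\mathcal L_{\varphi_r}$. Steps 4 and 5 show that $\{F_r(x_0):F\in L\}=\mathcal J\cdot\mathcal V_{<0}$. The supremum of the rates is therefore $\sup_{f\in\mathcal J}(-\operatorname{ord}_tf)$, which does not involve the sequence or the ultrafilter. ∎

## 5. Singular values on Fock spaces

In this section $\sigma=1/h$. Fix $\varepsilon>0$ and points $x_1,\dots,x_r\in\mathbb R^n$. Put $\varphi_j(\xi)=\operatorname{Re}x_j\cdot\xi+\varepsilon|\xi|^2/2$ and $\mathcal F_j=A^2(\mathbb C^n,\varphi_j)$.

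Let $P_U$ be the operator from $\bigoplus\mathcal F_j$ to the dual of $\bigoplus A^2(U,\psi_l)$ given by the bilinear form $\int_\Gamma(\sum F_j)(\sum G_l)\,d\xi$. Set
$$D_h(U)=h^n\int_0^\infty n(P_U,c)\,dc.$$

**Proposition 5.1.** *If $\Gamma\subset U'\Subset U$, then $\limsup_{h\to0}D_h(U)\le\liminf_{h\to0}D_h(U')$.*

*Proof.* Taylor expansion on a ball containing $\Gamma$ gives $\|P_U\|\le e^{C/h}$ and $n(P_U,c)\le Ch^{-n}(1+|c|)^n$. Hence
$$2D_h(U)=h^{n+1}\log\det(1+P_U^*P_U)+o(1).$$
By Schur complements, this determinant is the product over $j$ of $\det(1+A_j)$, where $A_j\ge0$ acts on $\mathcal F_j$ and
$$\langle A_jF_j,F_j\rangle=\min_{F_1,\dots,F_{j-1}}\Big(\sum_{i<j}\|F_i\|^2+\Big\|\sum_{i\le j}F_i\Big\|_U^2\Big).$$
It suffices to treat $j=r$.

Let $e_x$ be the normalised reproducing kernel of $\mathcal F_r$. Put $\mathsf K=\frac h2\log(1+A_r)$ and $k_h(x,U)=\langle\mathsf Ke_x,e_x\rangle$. Then $0\le\mathsf K\le C$ and
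$$\tfrac12h^{n+1}\log\det(1+A_r)=(\varepsilon/\pi)^n\int_{\mathbb C^n}k_h(x,U)\,dx.$$
By Jensen's inequality, $k_h(x,U)\le\frac h2\log(1+e^{(C-\varepsilon|x|^2/2)/h})$, which gives an integrable majorant. By Fatou's lemma it remains to prove, for each $x$,
$$\limsup k_h(x,U)\le\liminf k_h(x,U').$$

Let $c$ exceed the right side. Choose a pseudoconvex $U_1$ with $U'\Subset U_1\Subset U$, and a large ball $X$. Consider the lattice $L$ of Section 4 for $U_1$ and the weights $\varphi_j+c$ ($j<r$), $\varphi_r$ and $\psi_l-c$.

Along a sequence realising the $\liminf$, let $F_r$ be the spectral projection of $e_x$ onto $\{\mathsf K\le c\}$, for the domain $U'$. By Markov's inequality, $\langle F_r,e_x\rangle$ is bounded below. Together with the minimising $F_j$, the function $F_r$ gives $t^\delta F\in L$ for every $\delta>0$. So the supremum in Theorem 4.1 at the point $x$ equals $\varphi_r(x)$.

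Now take a sequence realising the $\limsup$. By Theorem 4.1 there is $F\in L$ such that $F_r(x)$ has rate at least $\varphi_r(x)-\delta$. Replace $F_j$ by the Bergman projection of $1_XF_j$ in $\mathcal F_j$. By the mean value property and the Gaussian decay of the kernel, this changes $F_j$ on $U_1\cup\{x\}$ by $O(t^M)$, where $M$ is as large as we wish if $X$ is large. Up to factors of rate zero, we now have
$$\|F_r\|\le1,\qquad|\langle F_r,e_x\rangle|\ge t^\delta,\qquad\|F_j\|\le t^{-c},\qquad\Big\|\sum F_j\Big\|_{U_1}\le t^{-c}.$$

The translations
$$W_aF(\xi)=F(\xi-a)\,e^{(\varepsilon\bar a\cdot\xi-\varepsilon|a|^2/2+x_r\cdot a)/h}$$
are unitary on $\mathcal F_r$. The orthogonal projection onto $e_x$ is
$$(\varepsilon/\pi h)^n\int_{\mathbb C^n}\langle e_x,W_ae_x\rangle W_a\,da,\qquad|\langle e_x,W_ae_x\rangle|=t^{\varepsilon|a|^2/2}.$$
Truncate this integral to $|a|\le\eta$ and apply it to all the $F_j$.

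For small $\eta$ the truncated operator has norm of rate $O(\eta)$ on each $\mathcal F_j$, and also from $\|\cdot\|_{U_1}$ to $\|\cdot\|_U$. On $\mathcal F_r$ it differs from the projection by an operator of rate $-\varepsilon\eta^2/2$.

Take $\delta<\varepsilon\eta^2/4$ and divide by $\langle F_r,e_x\rangle$. We obtain $f\in\mathcal F_r$ with $\|f-e_x\|\to0$ and $\langle A_rf,f\rangle\le t^{-2(c+C\eta)}$, for the domain $U$. Thus the spectral measure of $\mathsf K$ in the state $e_x$ has vanishing mass above $c+2C\eta$. Since $\mathsf K$ is bounded and $\eta$ is arbitrary, $\limsup k_h(x,U)\le c$. ∎

## 6. The singular values of $B_\sigma$

**Proposition 6.1.** *There is a non-increasing function $\nu$ such that $\sigma^{1-d}n(B_\sigma,c)\to\nu(c)$ at its points of continuity.*

*Proof.* We take $n=d$ and choose $P_U$ so that it resembles a direct sum of rescaled copies of $B_\sigma$. Fix $c_0\in\mathbb R$, a small $\delta>0$ and a large $M$. Let $\Sigma_R=\{\theta\in\mathbb C^d:\theta\cdot\theta=1,\ |\theta|<R\}$.

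*An estimate on the quadric.* If $R$ is large, $x\in\mathcal O$, and $f$ is holomorphic on $\Sigma_R$ with $|f|\le e^{\sigma\operatorname{Re}x\cdot\theta}$, then for large $\sigma$
$$\Big|\int_{\mathbb S}fw\Big|\le e^{\delta\sigma}\|Tw\|+e^{-M\sigma}\|w\|.\tag{8}$$
Indeed, by Cartan's extension theorem and the open mapping theorem, $e^{-\sigma x\cdot\theta}f=\sum a_\alpha\theta^\alpha$ with $|a_\alpha|\le C_R(C/R)^{|\alpha|}$. The integral equals $\sum a_\alpha\sigma^{-|\alpha|}\partial^\alpha u_w(x)$.

The terms with $|\alpha|\le\sigma$ are controlled by Cauchy's estimates and Lemma 2.3, once $R$ is a large multiple of $1/\rho$. The other terms sum to at most $C_R(C/R)^\sigma e^{C\sigma}\|w\|$.

*Choice of parameters.* Choose $\eta,\varepsilon>0$ with $\eta R+\varepsilon R^2\le\delta$. Partition $\mathcal O$ into sets $\mathcal O_j\ni x_j$ of small diameter $\rho'$. Finally take $\Lambda$ large, and put $\eta'=e^{-\Lambda}$ and $m=\lceil2M\sigma/\Lambda\rceil$.

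Near the quadric use coordinates $\xi=\sqrt{1+s}\,\theta$, so that $s=\xi\cdot\xi-1$. Let $\Gamma=\{\theta\in\mathbb S,\ |s|=\eta'\}$, let $\psi_l=-\operatorname{Re}x_l\cdot\xi-c_0$, and let
$$U'=\{|\xi|<2R,\ \eta'/2<|s|<2\eta'\},\qquad U=\{|\xi|<3R,\ \eta'/3<|s|<3\eta'\}.$$
Both sets are pseudoconvex. Expand $F=\sum F^k(\theta)s^k$ and $(1+s)^{d/2-1}G=\sum G^k(\theta)s^{-k-1}$. Then
$$\int_\Gamma FG\,d\xi=\pi i\sum_{k\ge0}\int_{\mathbb S}F^kG^k\,d\theta.\tag{9}$$

*Upper bound.* For unit vectors $F\in\mathcal F_j$ and $G\in A^2(U',\psi_l)$, Cauchy's estimates on $|s|=\eta$ and $|s|=\eta'$ give, on $\Sigma_R$,
$$|F^k|\le\eta^{-k}e^{\sigma(\operatorname{Re}x_j\cdot\theta+C\delta)},\qquad|G^k|\le\eta'^ke^{\sigma(-\operatorname{Re}x_l\cdot\theta-c_0+C\delta)}.$$
For large $\Lambda$ we have $\eta^{-m}\le e^{\delta\sigma}$, and the terms $k\ge m$ in (9) are $O(e^{(C-M)\sigma})$.

For $k<m$, estimate (8) and the factorisation following (2) apply to the maps $F\mapsto F^k$ and $G\mapsto\tau G^k$. They show that both maps factor through $T^*$, up to errors of this size. Consequently $P_{U'}$ factors through $\bigoplus_{k<m}e^{-c_0\sigma-k\Lambda}B_\sigma$, with outer factors of norm at most $e^{C\delta\sigma}$ and an error $O(e^{(C-M)\sigma})$. For $c\ge0$ this gives
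$$n(P_{U'},c)\le\sum_{k\ge0}n(B_\sigma,\,c+c_0+k\Lambda/\sigma-C\delta).\tag{10}$$

*Lower bound.* Let $E(y,s)$ be the Taylor polynomial in $s$, of degree $m-1$, of $\exp(y((1+s)^{-1/2}-1))$. For $0<\vartheta\le1/2$, Cauchy's estimates give
$$|E(y,s)|\le m\max(1,|s|/\vartheta)^me^{C\vartheta|y|}.$$
For $f,g\in L^2(\mathcal O)$ and $k,k'<m$ define
$$F_j=s^k\int_{\mathcal O_j}e^{\sigma x\cdot\xi}E(\sigma x\cdot\xi,s)f(x)\,dx,$$
$$G_l=e^{-c_0\sigma}(\eta'/s)^{k'+1}(1+s)^{1-d/2}\int_{\mathcal O_l}e^{-\sigma x\cdot\theta}g(x)\,dx.$$
The function $F_j$ is entire, and
$$|F_j|e^{-\sigma\varphi_j}\le Cm\|f\|\,e^{\sigma((\rho'+C\vartheta)|\xi|-\varepsilon|\xi|^2/2)}\big((2+|\xi|^2)/\vartheta\big)^{2m}.$$
Choose $\rho'$ and $\vartheta$ small, and then $\Lambda$ large. Then $\|F_j\|\le e^{\delta\sigma}\|f\|$. Likewise $G_l$ has norm at most $e^{C\delta\sigma}\|g\|$ in $A^2(U,\psi_l)$.

Since $\sum F_j=s^k\int_{\mathcal O}e^{\sigma x\cdot\theta}f\,dx+O(s^m)$, the pairing (9) equals
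$$\pi i\,\delta_{kk'}\,e^{-c_0\sigma-(k+1)\Lambda}\int_{\mathcal O}f\,B_\sigma g.$$
Hence, for $c\ge0$,
$$n(P_U,c)\ge\sum_{k\ge0}n(B_\sigma,\,c+c_0+k\Lambda/\sigma+C\delta).\tag{11}$$
The terms with $k\ge m$ vanish because $M$ is large. In (10) and (11), $C$ is independent of $\delta$.

*Conclusion.* Put
$$I_\sigma(c_0)=\sigma^{1-d}\int_{c_0}^\infty(c-c_0)\,n(B_\sigma,c)\,dc.$$
Integrate (10) and (11) over $c\ge0$. The sums over $k$ are Riemann sums, so Proposition 5.1 gives
$$\limsup I_\sigma(c_0+C\delta)\le\liminf I_\sigma(c_0-C\delta).$$
The functions $I_\sigma$ are locally uniformly Lipschitz and $\delta$ is arbitrary, so $I_\sigma$ converges. Its second derivatives $\sigma^{1-d}n(B_\sigma,\cdot)$ therefore converge as distributions. They are monotone and locally bounded, so they converge at every point of continuity of the limit. ∎

## 7. Proofs of the main theorems

*Proof of Theorem 1.2.* The first limit is Proposition 6.1. For the second, let $\pi_p=\iota_\theta\,\theta\wedge$ and $\pi_p'=\theta\wedge\iota_\theta$ act on $\Lambda^p\mathbb C^d$. These are complementary orthogonal projections, even polynomials in $\theta$, and $\pi_p$ projects onto the transversal sections.

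By Helly's theorem, every sequence $\sigma\to\infty$ has a subsequence along which all the functions $\sigma^{1-d}n^\pm(T\pi_p\tau T^*,\cdot)$ converge almost everywhere. Call the limits $\nu_p^\pm$. Then $\nu_0^++\nu_0^-=\nu$ and $\nu_d^\pm=0$, and we put $\nu_{-1}^\pm=0$.

Each of $T$ and $T\pi_p\oplus T\pi_p'$ is $\preceq$ the other. The map $\theta\wedge$ is unitary from the range of $\pi_{p-1}$ onto that of $\pi_p'$. It anticommutes with $\tau$, and its inverse $\iota_\theta$ is also polynomial. Thus (3) gives, almost everywhere,
$$\nu_p^\pm+\nu_{p-1}^\mp=\binom dp\nu_0^\pm,\qquad0\le p\le d.$$
Subtract the two identities and sum over $p$. The left side telescopes, leaving $2^d(\nu_0^+-\nu_0^-)=0$. Induction on $p$ then gives $\nu_p^\pm=\frac12\binom{d-1}p\nu$, for every subsequence. Since $T\preceq K_\sigma^{1/2}\preceq T$ on transversal sections, Lemma 2.1 and (3) give the second limit.

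Now let $\mathcal O$ be strictly star-shaped. Lemma 2.2 with $a=1/2$ gives $K_{(1+s)\sigma}\ge\frac34e^{c_1s\sigma}K_\sigma$. For small $s>0$ and large $\sigma$, every eigenvalue of modulus above $e^{-c_1s\sigma/2}$ at frequency $\sigma$ therefore has modulus above $e^{c_1s(1+s)\sigma/4}$ at frequency $(1+s)\sigma$. Hence
$$\nu(0-)\le(1+s)^{d-1}\nu(0+).$$
Letting $s\to0$ shows that $\nu$ is continuous at $0$. ∎

*Proof of Theorem 1.1.* By Lemma 2.2, for every $c>0$,
$$n^-(S^p_{i\sigma}-1,c)\le N_p(\sigma)\le n^-(S^p_{i\sigma}-1,-c).$$
Theorem 1.2 and the continuity of $\nu$ at $0$ give the asymptotic formula with $\kappa=\nu(0)/2$. Monotonicity and homogeneity follow from the corresponding properties of $K_\sigma(\mathcal O)$. Positivity follows from (1). ∎
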